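\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}{Problem}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}

\title[Asymptotic shape under high powers of curvature]{The asymptotic shape of convex hypersurfaces contracting by high powers of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study closed strictly convex hypersurfaces of $\R^{n+1}$ contracting with speed $F^\alpha$, where $\alpha>1$ and $F$ is inverse concave. No pinching or symmetry is assumed. For the quotients $F=(\sigma_n/\sigma_{n-k})^{1/k}$, which include the harmonic mean curvature, we prove that every smooth solution that shrinks to a point becomes round, in all dimensions and for all $\alpha>1$. For general $F$, we prove that all principal curvatures are comparable at a Type I point singularity, and that the sphere is then the only possible limit shape.
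\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Huisken \cite{Hu}, the mean curvature flow shrinks a closed strictly convex hypersurface to a point and makes it spherical on the way. Let $n\geq2$ and let $M_0\subset\R^{n+1}$ be smooth, closed and strictly convex. We ask whether the same holds for
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=-F^\alpha\nu,\qquad \alpha>1,
\end{equation}
where $\nu$ is the outward unit normal and $F=f(\kappa_1,\dots,\kappa_n)$ is a function of the principal curvatures. Write $\Gamma_+=(0,\infty)^n$.

\begin{condition}\label{cond}
\begin{itemize}
\item[(i)] $f$ is smooth and symmetric on $\Gamma_+$, homogeneous of degree $1$, with $\partial f/\partial\kappa_i>0$ and $f(1,\dots,1)=1$.
\item[(ii)] $f$ is inverse concave: $f_*(r_1,\dots,r_n)=f(r_1^{-1},\dots,r_n^{-1})^{-1}$ is concave.
\end{itemize}
\end{condition}

Throughout, $M_t=\partial\Omega_t$, $0\leq t<T$, is the maximal smooth strictly convex solution of \eqref{flow}, and
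\[
R(t)=\big((1+\alpha)(T-t)\big)^{\frac1{1+\alpha}}.
\]
If $M_t$ contracts to a point, we take that point as the origin. The point is \emph{round} if $M_t/R(t)$ converges smoothly to the unit sphere.

\subsection{Flows by powers of quotient curvatures}
In degree one, pinching estimates give round points for many speeds \cite{A07}. In higher degree, the general result needs an almost umbilical initial hypersurface.

\begin{thm}[Andrews--McCoy \cite{AM}]\label{AM}
Let $F$ satisfy Condition \ref{cond}(i) and let $\alpha>1$. There is $\delta_0>0$ such that $M_t$ contracts to a round point whenever $|\mathring A|^2<\delta_0H^2$ on $M_0$.
\end{thm}

Without pinching, round points are known for particular speeds. These include the Gauss curvature of surfaces \cite{A99}, the speeds $H^\alpha$ with $\alpha\leq5$ for surfaces \cite{Sch}, and certain powers of $\sigma_k$ under axial symmetry \cite{LWW}. Luo, Wei, Zhang and Zhou \cite{LWZZ} recently settled the speed $\sigma_k$ itself.

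As far as we know, $F=K^{1/n}$ is the only curvature function in the literature for which all $n$ and all $\alpha>1$ have been treated. There, Guan and Ni \cite{GN} and Andrews, Guan and Ni \cite{AGN} proved convergence to a self-similar solution, and Brendle, Choi and Daskalopoulos \cite{BCD} (see also \cite{CD}) showed that it is a sphere. The second step was extended by Chen \cite{Ch} to the quotients $\sigma_n/\sigma_{n-k}$, and later to the whole class.

\begin{thm}[Gao--Li--Wang \cite{GLW}]\label{GLW}
Let $F$ satisfy Condition \ref{cond} and let $\alpha>1$. A closed strictly convex hypersurface with $F^\alpha=\langle X,\nu\rangle$ is a round sphere.
\end{thm}

This does not determine the behavior of the flow. A limit of rescaled hypersurfaces might be lower dimensional, or have flat sides or edges, and it need not be self-similar. The flow may even stop early. Andrews, McCoy and Zheng \cite[Sections 4 and 6]{AMZ} proved that solutions contract to points if $f_*$ vanishes on $\partial\Gamma_+$, and constructed solutions that lose smoothness earlier when it does not. The question is therefore the following.

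\begin{prob}\label{prob}
Let $F$ satisfy Condition \ref{cond} and let $\alpha>1$. If $M_t$ contracts to a point, is the point round?
\end{prob}

Our first result answers it for the quotients studied by Chen. Let $E_k=\binom nk^{-1}\sigma_k$.

\begin{thm}\label{main}
Let $1\leq k\leq n-1$, $F=(E_n/E_{n-k})^{1/k}$ and $\alpha>1$. For every smooth closed strictly convex $M_0$, exactly one of the following holds.
\begin{itemize}
\item[(i)] $M_t$ contracts to a round point.
\item[(ii)] $\Omega_t$ decreases to a convex body with interior, the speed stays bounded, and the largest principal curvature is unbounded as $t\to T$.
\end{itemize}
In particular, every solution that contracts to a point becomes round.
\end{thm}

\begin{rem}
The case $k=1$ consists of the powers of the harmonic mean curvature, and $k=n$ would be the Gauss curvature. Alternative (ii) cannot be removed, by \cite[Section 4]{AMZ}.
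\end{rem}

\subsection{Flows by general inverse concave speeds}
The curvature estimate behind Theorem \ref{main} uses no variational structure, and it gives the following.

\begin{thm}\label{general}
Let $F$ satisfy Condition \ref{cond}, let $\alpha>1$, and suppose that $M_t$ contracts to a point. Assume one of the following.
\begin{itemize}
\item[(a)] The singularity is of Type I, that is, $|A|\leq C/R(t)$.
\item[(b)] $f_*$ vanishes on $\partial\Gamma_+$, and the ratio of circumradius to inradius of $M_t$ is bounded.
\end{itemize}
Then $C^{-1}\leq R(t)\kappa_i\leq C$ for all $i$, and the family $M_t/R(t)$ is precompact in $C^\infty$. If, in addition, suitable translates and dilates of $\Omega_t$ converge in the Hausdorff distance to a compact set other than a point, then $M_t$ contracts to a round point.
\end{thm}

\begin{rem}
(i) By John's theorem, the ratio in (b) is automatically bounded if the symmetry group of $M_0$ acts irreducibly on $\R^{n+1}$.

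(ii) We do not solve Problem \ref{prob} for general $F$, nor for $F=H/n$. Theorem \ref{general} neither bounds the ratio in (b) nor excludes a rescaled solution that changes shape forever.
\end{rem}

\subsection{Outline of the proofs and organization of the paper}
Section \ref{prelim} collects standard facts. Section \ref{radius} contains the main estimate: the largest principal radius is bounded at every normal whose support plane has recently moved. The equation degenerates where the speed is small, and we have no lower bound for the speed. We therefore use as a weight an average of the speed over \emph{past} times. Inverse concavity gives a differential inequality for this weight, and the inequality is strong enough because $\alpha>1$.

Theorem \ref{main} is proved in Section \ref{quot}. We extend Chen's theorem to solutions whose principal radii may vanish. We then use a monotone quantity that goes back to Firey \cite{Fi} and Andrews \cite{A97}, with the entropy point method of \cite{GN,AGN}. Since it does not control the volume, collapse has to be excluded separately.

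Theorem \ref{general} is proved in Section \ref{gen}. There the entropy is replaced by the reflection principle of Chow and Gulliver \cite{CG}, applied near a recurrent limit flow.

\section{Notations and preliminaries}\label{prelim}

Let $\nabla$ be the connection and $dz$ the uniform probability measure on $\Sn$. For a function $u$ on $\Sn$ put
\[
r[u]=\nabla^2u+uI,\qquad Y=uz+\nabla u,\qquad u_i=\nabla_iu.
\]
If $u$ is a support function, then $Y$ is the position vector and the eigenvalues $r_1\geq\dots\geq r_n$ of $r=r[u]$ are the principal radii. We compute in orthonormal frames that diagonalize $r$. The tensor $\nabla r$ is totally symmetric, and
\begin{equation}\label{comm}
\nabla_i\nabla_ir_{ll}=\nabla_l\nabla_lr_{ii}+r_l-r_i,
\end{equation}
\begin{equation}\label{Y}
\nabla_i\tfrac12|Y|^2=r_iu_i,\qquad
\nabla_i\nabla_i\tfrac12|Y|^2=\langle\nabla u,\nabla r_{ii}\rangle+r_i^2-ur_i.
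\end{equation}

Symmetric functions $\Psi$ of the radii are also regarded as functions of $r$, and $\Psi^i=\partial\Psi/\partial r_i$. Recall from \cite{A07} that
\begin{equation}\label{second}
\ddot\Psi(\eta,\eta)=\sum_{i,j}\frac{\partial^2\Psi}{\partial r_i\partial r_j}\eta_{ii}\eta_{jj}
+2\sum_{i<j}\frac{\Psi^i-\Psi^j}{r_i-r_j}\eta_{ij}^2,
\end{equation}
and that the difference quotients are nonpositive if $\Psi$ is concave. We write $G=f_*$. Concavity and homogeneity give
\begin{equation}\label{tangent}
\sum_iG^i(r)\,\bar r_{ii}\geq G(\bar r)\quad\text{for every positive definite }\bar r.
\end{equation}

\begin{lem}\label{eig}
Suppose that $\varphi$ is smooth, $\varphi\geq r_1$ near $z_0$, and equality holds at $z_0$. Let $m$ be the multiplicity of $r_1(z_0)$, and let $\Psi$ be smooth, increasing and concave near $r(z_0)$. Then at $z_0$ we have $\varphi_i=0$ for $2\leq i\leq m$, and
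\[
\sum_i\Psi^i\nabla_i\nabla_i\varphi\geq\nabla_1\nabla_1\big(\Psi(r)\big)+\sum_i\Psi^i(r_1-r_i)+2\sum_{l>m}\frac{\Psi^l\varphi_l^2}{r_1-r_l}.
\]
\end{lem}

\begin{proof}
The first and second order conditions at a point of contact \cite[Lemma 5]{BCD} are
\begin{equation}\label{contact}
\nabla_ir_{pq}=\varphi_i\delta_{pq}\quad(p,q\leq m),\qquad
\nabla_i\nabla_i\varphi\geq\nabla_i\nabla_ir_{11}+2\sum_{l>m}\frac{(\nabla_ir_{1l})^2}{r_1-r_l}.
\end{equation}
Thus $\varphi_l=\nabla_1r_{1l}$, which vanishes for $2\leq l\leq m$. By \eqref{second},
\[
\ddot\Psi(\nabla_1r,\nabla_1r)\leq2\sum_{l>m}\frac{\Psi^1-\Psi^l}{r_1-r_l}\varphi_l^2.
\]
Multiply the inequality in \eqref{contact} by $\Psi^i$, keep its last sum only for $i=1$, and use \eqref{comm}.
\end{proof}

The support function $h$ of $\Omega_t$ satisfies $\partial_th=-G(r[h])^{-\alpha}$. Suppose that $M_t$ contracts to the origin. Then $h>0$, and comparison with spheres shows that $R(t)$ lies between the inradius and the circumradius. In the time $\tau=\log(R(0)/R(t))$, the function $u=h/R$ solves
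\begin{equation}\label{resc}
\partial_\tau u=u-S,\qquad S=G(r[u])^{-\alpha}.
\end{equation}

Under Condition \ref{cond}, Andrews' Harnack inequality \cite[Theorem 5.6]{A94} says that $t^{\alpha/(1+\alpha)}F^\alpha$ is nondecreasing at each fixed normal. Since $h(z,t)=\int_t^TF^\alpha$, we get
\begin{equation}\label{speed}
S\leq2(1+\alpha)u\qquad\text{for }t\geq T/2.
\end{equation}

Given a unit vector $e$, we write $z^*=z-2\langle z,e\rangle e$. If $w$ is the support function of $K$ and $x\in K$ has outer normal $z$, then
\begin{equation}\label{refl}
w(z^*)-w(z)\geq\langle x,z^*-z\rangle=-2\langle x,e\rangle\langle z,e\rangle.
\end{equation}

\begin{lem}\label{cone}
Let $K$ be a convex body with interior and support function $w$. Suppose that $0\in\partial K$, and let $N=\{w=0\}\subset\Sn$. There is $e\in N$ with $\langle z,e\rangle>0$ for all $z\in N$. Moreover, $w(z^*)\geq w(z)$ whenever $\langle z,e\rangle\geq0$.
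\end{lem}

\begin{proof}
Let $\xi$ be the point of the convex hull of $N$ nearest to $0$. It is nonzero because $K$ has interior, and $\langle z,\xi\rangle\geq|\xi|^2$ on $N$. The normal cone at $0$ is convex, so $e=\xi/|\xi|\in N$. Since $\langle x,e\rangle\leq0$ on $K$, the last claim follows from \eqref{refl}.
\end{proof}

\section{Estimate of the largest principal radius}\label{radius}

In this section $F$ is any function satisfying Condition \ref{cond}.

\begin{prop}\label{key}
Let $\alpha>1$, and let $u$ solve \eqref{resc} on $\Sn\times[0,\infty)$ with $r[u]>0$ and $0<u\leq\Lambda$. For each $\ell>0$ there is a constant $C_\ell$ such that
\begin{equation}\label{keyest}
\big(e^\ell u(z,\tau-\ell)-u(z,\tau)\big)\,r_1(z,\tau)\leq C_\ell\qquad(z\in\Sn,\ \tau\geq\ell).
\end{equation}
In particular, $r_1$ is bounded if $\inf u>0$.
\end{prop}

We may assume $\Lambda\geq1$. Put
\[
a^i=\alpha G^{-\alpha-1}G^i,\qquad\Theta=\sum_ia^i,\qquad\Box=\partial_\tau-\sum_ia^i\nabla_i\nabla_i.
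\]
Then $\sum_ia^ir_i=\alpha S$, and \eqref{Y} gives
\begin{equation}\label{boxY}
\Box\tfrac12|Y|^2=|Y|^2+(\alpha-1)Su-\sum_ia^ir_i^2.
\end{equation}

\subsection{The averaged speed}
For $\mu\geq1$ let
\[
\psi(y)=(1+\alpha)\mu y-\mu-\alpha(\mu+1)y^{1+1/\alpha},\qquad y\geq0.
\]
The maximum of $\psi$ is $\mu^{1+\alpha}(\mu+1)^{-\alpha}-\mu$, which tends to $-\alpha<-1$ as $\mu\to\infty$. Also $\psi(y)/y\to-\infty$ as $y\to\infty$. We can therefore fix $\mu$ and $\delta>0$ such that
\begin{equation}\label{psi}
1+\psi(y)\leq-\delta(1+y)\qquad\text{for all }y\geq0.
\end{equation}
Define
\[
v(\cdot,\tau)=2\Lambda e^{-\mu\tau}+(\mu+1)\int_0^\tau e^{-\mu(\tau-s)}u(\cdot,s)\,ds,\qquad g=\mu(v-u).
\]
Differentiating gives $\partial_\tau g=\mu(S-g)$, so
\begin{equation}\label{g}
g(\cdot,\tau)=e^{-\mu\tau}g(\cdot,0)+\int_0^\tau\mu e^{-\mu(\tau-s)}S(\cdot,s)\,ds,\qquad g(\cdot,0)\geq1.
\end{equation}
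Both $u$ and $v$ are positive support functions, and $v\leq2\Lambda$. Hence $0<g\leq C_1$ and $|\nabla g|\leq C_1$, where $C_1=3\mu\Lambda$.

\begin{lem}\label{boxg}
With $y=S/g$, we have $\Box g\leq(\Theta+\psi(y))\,g$.
\end{lem}

\begin{proof}
The function $G$ is superadditive, $G(r[u])=S^{-1/\alpha}$, and $2\Lambda\geq\frac{\mu+1}\mu g(\cdot,0)^{-1/\alpha}$. Hence
\[
G(r[v])\geq\frac{\mu+1}\mu\Big(e^{-\mu\tau}g(\cdot,0)^{-1/\alpha}+\int_0^\tau\mu e^{-\mu(\tau-s)}S^{-1/\alpha}ds\Big)\geq\frac{\mu+1}\mu g^{-1/\alpha},
\]
where the last step is Jensen's inequality applied to \eqref{g}. By \eqref{tangent},
\[
\mu\sum_ia^ir[v]_{ii}\geq\alpha(\mu+1)Sy^{1/\alpha}.
\]
Insert this into
\[
\Box g=\mu(S-g)-\mu\sum_ia^ir[v]_{ii}+\mu\alpha S+\Theta g.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{key}}
For a small $\varepsilon>0$, consider the Pogorelov type function
\[
Q=\log r_1+\log g+\tfrac\varepsilon2|Y|^2.
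\]
Suppose that its maximum $Q_0$ over $\Sn\times[0,\tau_1]$ is attained at $(z_0,\tau_0)$ with $\tau_0>0$. Define $\varphi$ by
\begin{equation}\label{phi}
\log\varphi+\log g+\tfrac\varepsilon2|Y|^2=Q_0.
\end{equation}
Then $\varphi\geq r_1$ for $\tau\leq\tau_0$, with equality at $(z_0,\tau_0)$. At that point,
\[
\partial_\tau\varphi\leq\partial_\tau r_{11}=r_1-\nabla_1\nabla_1S-S.
\]
Put $p_i=\nabla_i\log\varphi$ and $q_i=\nabla_i\log g$. Lemma \ref{eig} with $\Psi=-G^{-\alpha}$, the inequality $r_1/(r_1-r_l)\geq1$ for $l>m$, and Lemma \ref{boxg} give
\begin{align*}
\Box\log\varphi&\leq1-\Theta+(\alpha-1)\frac S{r_1}+a^1p_1^2-\sum_{i\geq2}a^ip_i^2,\\
\Box\log g&\leq\Theta+\psi(y)+\sum_ia^iq_i^2.
\end{align*}
By \eqref{phi}, $p_i=-q_i-\varepsilon r_iu_i$. Since $|Y|\leq\Lambda$ and $|q_i|\leq C_1/g$,
\begin{align*}
a^1(p_1^2+q_1^2)&\leq a^1\big(3C_1^2g^{-2}+2\varepsilon^2\Lambda^2r_1^2\big),\\
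\sum_{i\geq2}a^i(q_i^2-p_i^2)&\leq2\varepsilon\sum_ia^ir_i|u_iq_i|\leq2\varepsilon\alpha\Lambda C_1y.
\end{align*}
Apply $\Box$ to \eqref{phi}, and use \eqref{boxY}, \eqref{psi} and $S=gy$. We obtain
\begin{align*}
0\leq{}&-\delta(1+y)+\varepsilon\Lambda^2+\Big(3\varepsilon\alpha\Lambda C_1+\frac{\alpha C_1^2}{gr_1}\Big)y\\
&+a^1r_1^2\Big(\frac{3C_1^2}{(gr_1)^2}+2\varepsilon^2\Lambda^2-\varepsilon\Big).
\end{align*}
Fix $\varepsilon$ so that $\varepsilon\Lambda^2\leq\min\{\delta/2,1/4\}$ and $3\varepsilon\alpha\Lambda C_1\leq\delta/2$. The right side is then negative once $gr_1$ exceeds a constant depending only on $\alpha$ and $\Lambda$. So $Q$ is bounded above independently of $\tau_1$, and $gr_1\leq C$.

Finally, \eqref{g} and \eqref{resc} give
\begin{align*}
g(\cdot,\tau)&\geq\mu e^{-(\mu+1)\ell}\int_{\tau-\ell}^\tau e^{\tau-s}S\,ds\\
&=\mu e^{-(\mu+1)\ell}\big(e^\ell u(\cdot,\tau-\ell)-u(\cdot,\tau)\big).
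\end{align*}
This proves \eqref{keyest}. If $\inf u>0$, choose $\ell$ with $e^\ell\inf u\geq2\Lambda$.\qed

\section{Proof of Theorem \ref{main}}\label{quot}

Now $G=E_k^{1/k}$. This function is smooth, strictly increasing and concave on the open G{\aa}rding cone $\Gamma_k$, which contains $\{r\geq0:E_k(r)>0\}$.

\subsection{Self-similar solutions with possibly vanishing radii}
We will have no positive lower bound for $r_n$ along the flow, so Theorem \ref{GLW} does not apply to the limit. The next proposition replaces it. Steps 1 and 3 follow \cite{BCD,Ch} and \cite{GLW}, respectively. Step 2 deals with the degeneracy.

\begin{prop}\label{unique}
Let $\alpha>1$ and let $u>0$ be smooth on $\Sn$, with $r[u]\geq0$ and $G(r[u])=u^{-1/\alpha}$. Then $u\equiv1$.
\end{prop}

\begin{proof}
Put $\beta=1-1/\alpha$, $\phi=u^{-1/\alpha}$ and $L=\sum_iG^i\nabla_i\nabla_i$. Then
\begin{equation}\label{ell}
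\begin{gathered}
Lu=\phi-u\sum_iG^i,\qquad
L\tfrac12|Y|^2=\sum_iG^ir_i^2-u\phi-\frac\phi{\alpha u}|\nabla u|^2,\\
\nabla_l\nabla_l\phi=\frac\phi{\alpha u}(u-r_l)+\frac{\alpha+1}{\alpha^2}\frac\phi{u^2}u_l^2.
\end{gathered}
\end{equation}

\emph{Step 1.} Let $z_0$ be a maximum point of $W=ur_1-\frac\beta2|Y|^2$, and let $m$ be the multiplicity of $r_1(z_0)$. Define $\varphi$ by $u\varphi-\frac\beta2|Y|^2=W(z_0)$. At $z_0$ we have $u\varphi_i=(\beta r_i-r_1)u_i$, so Lemma \ref{eig} gives $u_i=0$ for $2\leq i\leq m$. Apply $L$ to the equation defining $\varphi$. Lemma \ref{eig} with $\Psi=G$ and \eqref{ell} yield
\begin{align*}
0\geq{}&\beta\sum_iG^ir_i(r_1-r_i)+\frac2{\alpha u}(\phi-G^1r_1)u_1^2\\
&+\frac1{\alpha u}\sum_{l>m}\Big(\beta\phi+2G^lr_l\frac{r_1-\beta r_l}{r_1-r_l}\Big)u_l^2.
\end{align*}
Every term is nonnegative, because $\phi=\sum_iG^ir_i$. Hence $r_l=0$ and $u_l=0$ for all $l>m$.

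\emph{Step 2.} Suppose that $m<n$. Since $G>0$, we have $m\geq k$. Let $\eta=\nabla_nr$. Apply \eqref{contact} to the tensor $-r$, whose largest eigenvalue is touched from above by $0$. By the symmetry of $\nabla r$, we find that $\eta_{ij}=0$ unless $i,j\leq m$, and that
\begin{equation}\label{null}
\sum_iG^i\nabla_i\nabla_ir_{nn}\geq\frac{2G^1}{r_1}|\eta|^2.
\end{equation}
Moreover $G^1\tr\eta=\nabla_n\phi=0$. If $m=1$, then $\eta=0$. If $m\geq2$, expanding $\sigma_k(r_1I_m+s\eta)$ to second order in $s$ gives
\[
-\ddot G(\eta,\eta)=\frac{k-1}{m-1}\frac{G^1}{r_1}|\eta|^2.
\]
In both cases, \eqref{comm} and \eqref{ell} give
\[
\sum_iG^i\nabla_i\nabla_ir_{nn}=\nabla_n\nabla_n\phi-\ddot G(\eta,\eta)-\phi\leq-\beta\phi+\frac{G^1}{r_1}|\eta|^2.
\]
This contradicts \eqref{null}. So every maximum point of $W$ is umbilical.

\emph{Step 3.} Let $P=|r|^2/\tr r$ and $Z=uP-\frac\beta2|Y|^2$. Then $Z\leq W$, with equality at $z_0$. The function $P$ is convex, $\sum_iP^i=2-n|r|^2/(\tr r)^2\leq1$, and $P^i>0$ near $z_0$. Near $z_0$, the concavity of $G$ together with \eqref{comm} and \eqref{ell} therefore gives
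\begin{align*}
LZ-\frac2u\sum_iG^iu_i\nabla_iZ\geq{}&\beta\Big(\phi P-\sum_iG^ir_i^2\Big)+\beta u\phi\Big(1-\sum_iP^i\Big)\\
&+\frac1u\sum_i\Big(\frac{\beta\phi}\alpha+\frac{\alpha+1}{\alpha^2}\phi P^i+2G^i(\beta r_i-P)\Big)u_i^2.
\end{align*}
The first bracket equals $(\tr r)^{-1}\sum_{i<j}r_ir_j(G^i-G^j)(r_j-r_i)\geq0$. At $z_0$ the last bracket equals $\frac{\beta\phi}\alpha(1-\frac1n)>0$. So the right side is nonnegative near $z_0$.

By the strong maximum principle, $Z$ and hence $W$ are constant near $z_0$. The set of maximum points of $W$ is thus open and closed, and $r=\phi I$ on $\Sn$. Since $\nabla r$ is symmetric and $n\geq2$, $\phi$ is constant. Therefore $u\equiv1$.
\end{proof}

\subsection{The entropy}
For a compact convex set $K$ with support function $h_K$, let $S_k(K)$ be its $k$-th area measure, normalized to equal $E_k(r[h_K])\,dz$ in the smooth case. It depends weakly continuously on $K$. The quantity $V(K)=\int h_K\,dS_k(K)$ is a constant multiple of the $(k+1)$-st intrinsic volume, and its first variation is $(k+1)S_k(K)$; see \cite[Chapters 4 and 5]{Schn}.

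Put $\theta=k/\alpha\in(0,k)$ and $p=1-\theta$. Let $\|\cdot\|_p$ be the $p$-th power mean with respect to $dz$, which is the geometric mean if $p=0$. For $K$ with interior and $x\in K$, define
\[
\E(K,x)=\log\|h_K-\langle x,\cdot\rangle\|_p-\frac{\log V(K)}{k+1},\qquad
\E(K)=\sup_{x\in\operatorname{int}K}\E(K,x).
\]
The number $\E(K)$ is invariant under dilations.

\begin{lem}\label{diam}
If $V(K)=1$, then $\E(K)\geq k^{-2}\log\operatorname{diam}K-C$. In particular, $\E$ is bounded below.
\end{lem}

\begin{proof}
Let the John ellipsoid of $K$ have center $x$ and semi-axes $b_1\geq\dots\geq b_{n+1}$ along the coordinate directions. Enclosing $K$ in a box shows that $b_1\cdots b_{k+1}\geq c$. Take the weights $\omega_1=1/k$ and $\omega_2=\dots=\omega_{k+1}=(k-1)/k^2$, whose sum is $1$. Then
\[
h_K(z)-\langle x,z\rangle\geq\max_ib_i|z_i|\geq\prod_{i\leq k+1}(b_i|z_i|)^{\omega_i}\geq c\,b_1^{1/k^2}\prod_{i\leq k+1}|z_i|^{\omega_i}.
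\]
The last product has a positive $p$-th mean, because $p\,\omega_i>-1$ for each $i$. Finally, $\operatorname{diam}K\geq c$ and $b_1\geq c\operatorname{diam}K$.
\end{proof}

For the rest of this subsection, suppose that $M_t$ contracts to the origin. Put
\[
s=-\frac{\log V(\Omega_t)}{k+1},\qquad K_s=e^s\Omega_t,\qquad w=e^sh.
\]
Then $V(K_s)=1$, and $s$ increases to $\infty$.

\begin{lem}\label{mono}
The bodies $K_s$ are uniformly bounded, and $\E(K_s)$ and $\E(K_s,0)$ have a common finite limit $\E_\infty$. For large $j$ there are $s_j\in[j,j+1]$ such that $w_j=w(\cdot,s_j)$ satisfies
\begin{equation}\label{almost}
\int\Big|w_jE_k(r[w_j])-\frac{w_j^p}{\int w_j^p\,dz}\Big|\,dz\to0.
\end{equation}
\end{lem}

\begin{proof}
Let $d\lambda=w^pdz/\int w^pdz$, and define $\chi$ by $wE_k(r[w])\,dz=\chi\,d\lambda$. Then $\int\chi\,d\lambda=1$. At each time, $F^\alpha/h$ is a constant multiple of $\chi^{-1/\theta}$. Moreover,
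\[
\frac d{dt}\log\|h\|_p=-\int\frac{F^\alpha}h\,d\lambda,\qquad\frac{ds}{dt}=\int\frac{F^\alpha}h\chi\,d\lambda.
\]
Let $D(\chi)=(1-\chi)(\chi^{-1/\theta}-1)\geq0$ and $\mathcal D=\int D(\chi)\,d\lambda$. Considering the cases $\chi\leq\frac12$, $\frac12\leq\chi\leq1$ and $\chi\geq1$, we see that $\chi^{1-1/\theta}\leq C+\chi+D(\chi)$. Hence
\begin{equation}\label{dE}
\frac d{ds}\E(\Omega_t,0)=-\frac{\mathcal D}{\int\chi^{1-1/\theta}d\lambda}\leq-\frac{\mathcal D}{C+\mathcal D}.
\end{equation}

The same computation shows that $\E(\Omega_t,x)$ is nonincreasing as long as $x\in\operatorname{int}\Omega_t$. So $\E(\Omega_t)$ is nonincreasing. Lemma \ref{diam} gives a finite limit $\E_\infty$ and the bound on $K_s$.

For $t<t'$ and $x\in\operatorname{int}\Omega_{t'}$, we have $\E(\Omega_t,x)\geq\E(\Omega_{t'},x)$. Choose $x$ almost maximizing the right side and let $t'\to T$. Then $x\to0$, and so
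\[
\E_\infty\leq\E(\Omega_t,0)\leq\E(\Omega_t).
\]

By \eqref{dE}, there are now $s_j\in[j,j+1]$ with $\mathcal D(s_j)\to0$. For each $\varepsilon>0$ we have $|\chi-1|\leq\varepsilon+C_\varepsilon D(\chi)$. Thus $\int|\chi-1|\,d\lambda\to0$ along $s_j$, which is \eqref{almost}.
\end{proof}

\begin{lem}\label{interior}
Let $K$ be a subsequential Hausdorff limit of $K_{s_j}$, with support function $w_\infty$. Then $0\in\operatorname{int}K$, and $S_k(K)=c\,w_\infty^{-\theta}dz$ with $c=e^{-p\E_\infty}$.
\end{lem}

\begin{proof}
By Lemma \ref{mono} and weak continuity,
\begin{equation}\label{weak}
S_k(K)=c\,w_\infty^{-\theta}dz\quad\text{on the open set }\{w_\infty>0\}.
\end{equation}
This set is not empty, because $V(K)=1$.

\emph{The limit has interior.} Otherwise, since $0\in K$, we have $K\subset e^\perp$ for some unit vector $e$. Write $z=\cos\gamma\,\zeta+\sin\gamma\,e$ with $\zeta\in\mathbb S^{n-1}\subset e^\perp$ and $|\gamma|<\pi/2$. Then $w_\infty(z)=\cos\gamma\,w_\infty(\zeta)$.

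For a smooth strictly convex body in $e^\perp$ with radii $r_i'(\zeta)$, the radii at $z$ are $0$ and $r_i'(\zeta)/\cos\gamma$. By approximation, $S_k(K)$ is therefore, away from $\pm e$, the product of $(\cos\gamma)^{n-1-k}d\gamma$ with a measure in $\zeta$. The right side of \eqref{weak} is the product of $(\cos\gamma)^{n-1-\theta}d\gamma$ with a nonzero measure in $\zeta$. This is impossible, because $\theta<k$.

\emph{The origin is interior.} For $x\in\operatorname{int}K$ we have $\E(K,x)=\lim\E(K_{s_j},x)\leq\E_\infty$. For each $\varepsilon>0$ we eventually have $w_j\leq w_\infty+\varepsilon$, so monotone convergence gives $\E(K,0)\geq\E_\infty$. Hence
\begin{equation}\label{max}
\E(K,x)\leq\E(K,0)\qquad\text{for all }x\in\operatorname{int}K.
\end{equation}

Suppose that $0\in\partial K$, and take $e$ from Lemma \ref{cone}. Then $w_\infty$ has a positive minimum on $\{\langle z,e\rangle\leq0\}$, so $-\varepsilon e\in\operatorname{int}K$ for small $\varepsilon>0$. Let $\Phi$ be a primitive of $y\mapsto y^{-\theta}$, and put
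\[
I(\varepsilon)=\int\Phi\big(w_\infty+\varepsilon\langle z,e\rangle\big)\,dz.
\]
Then $I(0)$ is finite. Use monotone convergence on $\{\langle z,e\rangle>0\}$ and uniform convergence on its complement. As $\varepsilon\downarrow0$, this gives $I(\varepsilon)\to I(0)$ and
\[
I'(\varepsilon)\to\int_{\langle z,e\rangle>0}\big(w_\infty(z)^{-\theta}-w_\infty(z^*)^{-\theta}\big)\langle z,e\rangle\,dz.
\]
The integrand is nonnegative by Lemma \ref{cone}, and positive near $e$. So $I(\varepsilon)>I(0)$ for small $\varepsilon$. This means $\E(K,-\varepsilon e)>\E(K,0)$, contrary to \eqref{max}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
First consider the flow without rescaling, and let $a^i$ be evaluated at $r[h]$. At a spatial maximum of $r_1$, Lemma \ref{eig} with constant $\varphi$ gives
\[
\partial_tr_{11}\leq-F^\alpha-\sum_ia^i(r_1-r_i)<0.
\]
So $r_1\leq\rho_0:=\max r_1(\cdot,0)$. By Blaschke's rolling theorem, each $\Omega_t$ is an intersection of balls of radius $\rho_0$. The same then holds for $\Omega_T=\bigcap_t\Omega_t$, which is therefore either a point or a body with interior.

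Suppose that $\Omega_T$ contains a ball of radius $2\rho$, and take its center as the origin. We use Tso's function $U=F^\alpha/(h-\rho)$ from \cite{Tso}. Since $\sum_iG^i\geq1$ by \eqref{tangent}, at a spatial maximum it satisfies
\[
\partial_tU\leq U^2(1+\alpha-\alpha\rho F).
\]
So the speed is bounded. If the curvatures were also bounded, the equation would be uniformly parabolic and concave. The estimates of Krylov \cite{Kr} and Schauder would then extend the solution past $T$. Hence (ii) holds.

Suppose now that $\Omega_T=\{0\}$. By Lemmas \ref{mono} and \ref{interior}, $w_j\geq c_0>0$ for all large $j$. Since $e^{-s}w$ is decreasing, $w\geq e^{-2}c_0$ for $s\in[j-1,j]$. So $\max h/\min h$ is bounded. As $\min h\leq R\leq\max h$, we obtain $\Lambda^{-1}\leq u\leq\Lambda$ for some $\Lambda$. Proposition \ref{key} and \eqref{speed} then give
\[
0\leq r[u]\leq CI,\qquad E_k(r[u])\geq C^{-1}.
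\]
These conditions define a compact convex subset of $\Gamma_k$, on which \eqref{resc} is uniformly parabolic and concave. By the estimates of Krylov and Schauder, all derivatives of $u$ are bounded.

The ratio $w/u$ depends only on time and is bounded above and away from zero. A subsequence of $w_j$ therefore converges smoothly. By Lemma \ref{interior}, a constant multiple of the limit satisfies the hypotheses of Proposition \ref{unique}, so the limit is constant. Thus $|\mathring A|^2<\delta_0H^2$ on some $M_t$, and Theorem \ref{AM} gives (i).\qed

\section{Proof of Theorem \ref{general}}\label{gen}

In case (a), integrating $F^\alpha\leq CR^{-\alpha}$ in time gives $u\leq\Lambda$. In case (b) the same bound holds, because the inradius is at most $R$. By \eqref{speed}, $S$ is bounded. The inradius of $\Omega_t/R$ is bounded below in both cases: in (a) by the rolling theorem, and in (b) because the circumradius is at least $R$.

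The main point is to keep the rescaled hypersurfaces away from the origin.

\begin{prop}\label{depth}
Under assumption (a) or (b), $\inf u>0$.
\end{prop}

\begin{proof}
Suppose that $\inf u=0$.

\emph{Step 1: a recurrent limit.} The function $u$ is uniformly Lipschitz in $(z,\tau)$. Let $\mathcal X$ be the set of locally uniform limits on $\Sn\times\R$ of sequences $u(\cdot,\tau_j+\cdot)$ with $\tau_j\to\infty$. It is compact and invariant under time shifts. For $w\in\mathcal X$, the function $e^{-\tau}w$ is nonnegative and nonincreasing.

Some $w\in\mathcal X$ vanishes at a point $(z_0,0)$, and hence on $\{z_0\}\times[0,\infty)$. Shifting forward in time, we see that the compact invariant set $\{w\in\mathcal X:w(z_0,\cdot)\equiv0\}$ is not empty. Choose $w$ in a minimal closed invariant subset of it. By minimality, there are $\ell_i\to\infty$ with
\begin{equation}\label{rec}
w(\cdot,-\ell_i)\to w_0:=w(\cdot,0).
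\end{equation}
Fix $\tau_j\to\infty$ with $u(\cdot,\tau_j+\cdot)\to w$, and write $u_j=u(\cdot,\tau_j)$. The convex body $K$ with support function $w_0$ has interior, and $0\in\partial K$. Let $N$ and $e$ be as in Lemma \ref{cone}.

\emph{Step 2: if $z\notin N$ is an outer normal at $x\in\partial K$, it is the only one.} By \eqref{rec}, there is $\ell$ with $e^\ell w(z,-\ell)-w_0(z)>1$. Proposition \ref{key} then bounds $r_1[u_j]$ on a fixed neighborhood of $z$, for all large $j$.

On this neighborhood we also have $r_n[u_j]\geq c>0$. In case (a) this is the hypothesis. In case (b) it holds because $G=S^{-1/\alpha}$ is bounded below and $G$ vanishes on $\partial\Gamma_+$.

So the $1$-homogeneous extension of $w_0-c$ is convex near $z$, and $w_0$ is not linear on any great circle arc starting at $z$. A second normal $z'\neq-z$ at $x$ would give such an arc. The vector $-z$ is not a normal at $x$ either, since $K$ has interior.

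\emph{Step 3: reflection.} We claim that, for some $j$,
\begin{equation}\label{cap}
u_j(z^*)-u_j(z)\geq\frac2j\langle z,e\rangle\qquad\text{whenever }\langle z,e\rangle\geq0.
\end{equation}
Otherwise, for every $j$ this fails at some $z_j$, and necessarily $\langle z_j,e\rangle>0$. Let $x_j$ be the point of the rescaled hypersurface with normal $z_j$. By \eqref{refl}, $\langle x_j,e\rangle>-1/j$.

Pass to limits $z_j\to z$ and $x_j\to x\in K$. Since $w_0(e)=0$, both $z$ and $e$ are outer normals at $x$. As $e\in N$, Step 2 gives $z\in N$, and so $\langle z,e\rangle>0$. The failure of \eqref{cap} gives $w_0(z^*)\leq w_0(z)=0$. Thus $z^*\in N$, although $\langle z^*,e\rangle<0$. This contradicts the choice of $e$ and proves \eqref{cap}.

Let $t_j$ correspond to $\tau_j$. On the hemisphere $\{\langle z,e\rangle\geq0\}$, the functions
\[
h(z^*,t)\qquad\text{and}\qquad h(z,t)+\frac2jR(t_j)\langle z,e\rangle
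\]
both solve $\partial_th=-G(r[h])^{-\alpha}$, and they agree on the boundary. By \eqref{cap} and the comparison principle, the first is at least the second for all $t\in[t_j,T)$. At $z=e$ this contradicts $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Propositions \ref{depth} and \ref{key} give $r_1[u]\leq C$. As in Step 2 above, it follows that $r_n[u]\geq c$. These are the stated curvature bounds. Equation \eqref{resc} is now uniformly parabolic and concave, so all derivatives of $u$ are bounded.

Suppose that translates and dilates of $\Omega_t$ converge to a compact set $K$ other than a point. Take any $w\in\mathcal X$. It is a smooth strictly convex solution of \eqref{resc}, and each of its time slices is the support function of a homothetic copy of $K$. So $w(\cdot,\tau)$ stays in the finite dimensional space spanned by $w(\cdot,0)$ and the linear functions. At $\tau=0$ we get
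\[
G(r[w])^{-\alpha}=w-\partial_\tau w=c\,w+\langle\xi,z\rangle
\]
for some $c\in\R$ and $\xi\in\R^{n+1}$. Integration over $\Sn$ shows that $c>0$. After a translation and a dilation, this is the equation $F^\alpha=\langle X,\nu\rangle$. By Theorem \ref{GLW}, $w(\cdot,0)$ describes a sphere. Hence some $M_t$ satisfies the hypothesis of Theorem \ref{AM}, and the point is round.
\end{proof}

\end{document}
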